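\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The Anderson Integral by Direct Summation]
{The Anderson Integral for One-dimensional Systems by Direct Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q10, 34L40; Secondary 34L20, 34L25}
\keywords{Orthogonality catastrophe, Anderson integral, transfer matrix,
thermodynamic limit}

\begin{abstract}
We give a short proof of the theorem of K\"uttler, Otte, and Spitzer that the
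Anderson integral of a one-dimensional Fermi gas equals $\gamma\ln N+O(1)$ in the
thermodynamic limit. The summands are computed one by one from the transfer matrix
at real energies, which gives $\gamma$ directly in terms of the transmission
coefficient. The potential need only satisfy $\int(1+|x|)|V|\,dx<\infty$ and does
not have to be small. For small potentials we also recover the two-sided power-law
bound on the overlap of the ground states.
\end{abstract}

\maketitle

\section{Introduction}

A local potential can change the ground state of a large Fermi gas so thoroughly
that the new state becomes orthogonal to the old one. This was observed in 1967 by
Anderson \cite{Anderson}, who bounded the overlap by a negative power of the particle
number. For one-dimensional systems, the logarithmic asymptotics behind his bound was
proved by K\"uttler, Otte, and Spitzer \cite{KOS}. In this paper we obtain their
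theorem from a short calculation with an ordinary differential equation.

Let us recall the quantities involved. Denote by $\varphi_j$ and $\psi_m$ the
normalized Dirichlet eigenfunctions of $-d^2/dx^2$ and $-d^2/dx^2+V$ on $[-L,L]$,
ordered by increasing eigenvalue. The ground states of $N$ non-interacting spinless
fermions are the Slater determinants of the first $N$ of them. Their squared overlap
and the Anderson integral are
\begin{equation}\label{DI}
  \mathcal D_{N,L}:=\big|\det\big((\varphi_j,\psi_m)\big)_{j,m=1,\dots,N}\big|^2,
  \qquad
  \mathcal I_{N,L}:=\sum_{j=1}^N\sum_{m=N+1}^\infty|(\varphi_j,\psi_m)|^2 .
\end{equation}
They satisfy $\mathcal D_{N,L}\le e^{-\mathcal I_{N,L}}$. We let $N,L\to\infty$ at
fixed density $\rho=(N+\frac12)/(2L)$, so that the Fermi energy is $\nu=\pi^2\rho^2$.
The result (Theorem \ref{main}) is
\begin{equation*}
  \mathcal I_{N,L}=\gamma(\nu)\ln N+O(1),\qquad
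  \gamma(\nu)=\frac1{\pi^2}\big(1-\re t(\sqrt\nu)\big),
\end{equation*}
with $t$ the transmission coefficient of $V$. In Corollary \ref{coefficient} we
rewrite $\gamma(\nu)$ as the trace of a $2\times2$ matrix, which is the form used in
the main theorem of \cite{KOS}. Together, these two statements contain
\cite[Thm.~5.3 and Cor.~5.4]{KOS}. It is assumed there, among other things, that $V$
and $x^3V$ are bounded, $x^2V$ is integrable, and $4\|V\|_1<\sqrt\nu$. We require only
that $(1+|x|)V$ be integrable. The bounds on $\mathcal D_{N,L}$ from
\cite[Cor.~5.6]{KOS} are recovered in Corollary \ref{determinant}.

The proof rests on a formula for the individual summands in \eqref{DI}. For
$j\le N<m$ and $1\ll m-j\ll N$ we show (Proposition \ref{elements}) that
\begin{equation*}
  |(\varphi_j,\psi_m)|^2\approx\frac{\gamma(\nu)+(-1)^m b+(-1)^j b_m}{(m-j)^2}
\end{equation*}
with a constant $b$ and bounded $b_m$. The first term sums to $\gamma(\nu)\ln N$, and
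the other two give alternating series. Behind this formula is an exact identity,
\eqref{exact}. It comes from combining the two Dirichlet conditions with the transfer
matrix, and it does not require solving for the eigenvalues. Apart from basic facts on
linear differential equations, the only result quoted in the proof of the asymptotics
is Sturm's oscillation theorem.

The only earlier proof we know of is the one in \cite{KOS}. It represents
$\mathcal I_{N,L}$ as a contour integral of resolvents and T-operators. The logarithm
is then extracted by means of a commutator decomposition of the squared resolvent, a
formula for the kernel of the truncated resolvent, and estimates for a delta sequence
along the contour. Two bounds on the eigenvalue counting function complete the
argument. None of these steps is needed here.

The plan of summing the overlaps directly is Anderson's own \cite{Anderson}. He worked
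in a single partial wave and used the asymptotic form of the eigenfunctions. Kn\"orr,
Otte, and Spitzer \cite{KnOS} carried out such a summation for a magnetic
perturbation, where the eigenfunctions are explicit. What we add is the treatment of
a general, not necessarily even, potential with errors that sum to $O(1)$. The tools
are classical. Our amplitude is a complex form of the modified Pr\"ufer variables, or
of the variable phase method \cite{Calogero}. These variables were used to count
eigenvalues in \cite{KOS}, and to locate them on the half-line by Gebert
\cite{GebertEnergy}. The identity \eqref{green} is also a starting point in
\cite{GKM,GebertDelta}.

In arbitrary dimension, Gebert, K\"uttler, and M\"uller \cite{GKM} proved a logarithmic
lower bound on the Anderson integral for compactly supported potentials $V\ge0$.
Together with Otte \cite{GKMO} they improved the resulting upper bound on the overlap.
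The exact exponent of the overlap was found for a point interaction by Gebert
\cite{GebertDelta}; see also \cite{Orso} for recent work on the Fermi polaron. We do
not address the exact exponent of $\mathcal D_{N,L}$.

\section{Representation of the Anderson Integral}

Throughout, $V:\R\to\R$ is measurable and satisfies
\begin{equation}\label{assumption}
  \int_\R(1+|x|)\,|V(x)|\,dx<\infty .
\end{equation}
We write $\|V\|_1$ for its norm in $L^1(\R)$ and $(\cdot,\cdot)$ for the $L^2$ scalar
product. The free Dirichlet problem on $[-L,L]$ has the eigenvalues $k_j^2$, $j\ge1$,
and the eigenfunctions $\varphi_j$, where
\begin{equation}\label{free}
  k_j=\frac{\pi j}{2L},\qquad
  \varphi_j(x)=\frac1{\sqrt L}
  \begin{cases}\cos(k_jx)&\text{for $j$ odd},\\ \sin(k_jx)&\text{for $j$ even}.\end{cases}
\end{equation}
The perturbed problem
\begin{equation*}
  -\psi''+V\psi=\mu\psi,\qquad \psi(-L)=0=\psi(L),
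\end{equation*}
has simple eigenvalues $\mu_1<\mu_2<\cdots$. We take its normalized eigenfunctions
$\psi_m$ to be real. Two integrations by parts give
\begin{equation}\label{green}
  (\mu_m-k_j^2)\,(\varphi_j,\psi_m)=(\varphi_j,V\psi_m),
\end{equation}
which is the representation we use for the summands of $\mathcal I_{N,L}$.

In the thermodynamic limit, $N$ and $L$ are tied together by
\begin{equation}\label{limit}
  k:=\sqrt\nu=\frac{\pi}{2L}\Big(N+\frac12\Big)
\end{equation}
with $\nu>0$ fixed. In particular, $O(1/L)$ and $O(1/N)$ mean the same. From now on
$N$ exceeds a threshold that depends only on $V$ and $\nu$. The constants $C$ and those
implied by $O(\cdot)$ also depend only on $V$ and $\nu$, and never on $j$, $m$, or $N$.

\section{One-dimensional Schr\"odinger Operators}

\subsection{Transfer matrix}

Let $p>0$ and let $u$ be a real solution of $-u''+Vu=p^2u$. We define its amplitude by
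\begin{equation*}
  a(x):=e^{-ipx}\Big(\frac{u'(x)}p+iu(x)\Big),
  \quad\text{so that}\quad u(x)=\im\big(a(x)e^{ipx}\big).
\end{equation*}
The differential equation turns into
\begin{equation}\label{ode}
  a'=\frac1p\,Vu\,e^{-ipx}=Q_p(x)a,\qquad
  Q_p(x)z:=\frac{V(x)}p\,e^{-ipx}\im(ze^{ipx}),
\end{equation}
where $Q_p(x)$ is a real-linear map on $\C$. If $u\not\equiv0$, then $a$ has no zeros.
Since $|u|\le|a|$ we have $|a'/a|\le|V|/p$, and hence for all $x,y$
\begin{equation}\label{apriori}
  |a(x)|\le e^{\|V\|_1/p}|a(y)|,\qquad
  |\arg a(x)-\arg a(y)|\le\frac{\|V\|_1}p ,
\end{equation}
with a continuous branch of the argument. Also, $a'$ is integrable, so the limits
$a(\pm\infty)$ exist.

For $0<L\le\infty$ the transfer matrix is the real-linear map $a(-L)\mapsto a(L)$. It
preserves $\im(\bar a_1a_2)$, which is $1/p$ times the Wronskian of two solutions, and
so it has determinant one. Thus there are $A=A_L(p)$ and $B=B_L(p)$ in $\C$ with
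\begin{equation}\label{transfer}
  a(L)=A\,a(-L)+B\,\overline{a(-L)},\qquad |A|^2-|B|^2=1 .
\end{equation}

The transmission and reflection coefficients $t=t(k)$ and $r=r(k)$ are defined as
usual (see \cite{DT}). The solution $f$ at energy $k^2$ that behaves like $e^{-ikx}$
at $-\infty$ behaves like $(e^{-ikx}+re^{ikx})/t$ at $+\infty$. For $z\in\C$ the real
solution $-\im(\bar zf)$ then has $a(-\infty)=z$ and
$a(\infty)=z/\bar t-\bar z\,r/t$. Therefore,
\begin{equation}\label{transmission}
  \overline{t(k)}=\frac1{A_\infty(k)} .
\end{equation}

\begin{lemma}\label{lipschitz}
For $p\ge k/2$ the coefficients $A_L(p)$ and $B_L(p)$ are $O(1)$, and
\begin{equation*}
  |A_L(p)-A_\infty(k)|+|B_L(p)-B_\infty(k)|\le C\Big(|p-k|+\frac1L\Big).
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{apriori}, all propagators of \eqref{ode} with $p\ge k/2$ have norm at most
$e^{2\|V\|_1/k}$. By Duhamel's formula the two transfer matrices therefore differ by
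at most a constant times
\begin{equation*}
  \int_{-L}^L\|Q_p(x)-Q_k(x)\|\,dx+\int_{|x|>L}\|Q_k(x)\|\,dx .
\end{equation*}
The first integrand is at most $C|p-k|(1+|x|)|V(x)|$, and the second is at most
$|xV(x)|/(kL)$. Now use \eqref{assumption}.
\end{proof}

\subsection{Perturbed eigenvalues}

We use Sturm's oscillation theorem \cite[Sect.~13]{Weidmann} in the following form. If
$u\not\equiv0$ is a real solution of $-u''+Vu=Eu$ with $u(-L)=0$, then the number of
eigenvalues $\mu_m\le E$ equals the number of zeros of $u$ in $(-L,L]$.

\begin{lemma}\label{eigen}
Let $m>N$. Then $\mu_m=p_m^2$ with $p_m>k/2$ and
\begin{equation}\label{location}
  |2Lp_m-\pi m|\le\frac{\|V\|_1}{p_m} .
\end{equation}
The numbers $\alpha_m:=\psi_m'(-L)/p_m$ and $\beta_m:=\psi_m'(L)/p_m$ and the
amplitude $a_m$ of $\psi_m$ satisfy
\begin{equation}\label{normalization}
  \sign(\alpha_m\beta_m)=(-1)^m,\qquad
  \alpha_m^2+\beta_m^2=\frac2L+O(L^{-2}),\qquad
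  \|a_m\|_\infty=O(L^{-1/2}).
\end{equation}
\end{lemma}
\begin{proof}
(a) Let $u$ be as in Sturm's theorem with $E=p^2$, $p>0$, and put
$\theta(x):=px+\arg a(x)$. Then $u=|a|\sin\theta$ and $u'=p|a|\cos\theta$. The zeros
of $u$ are the points where $\theta\in\pi\Z$. Since $\tan\theta=pu/u'$, the angle
$\theta$ crosses these values only upwards. Hence the number of eigenvalues not
exceeding $p^2$ is the integer part of $\Theta/\pi$, where by \eqref{apriori}
\begin{equation*}
  \Theta:=\theta(L)-\theta(-L),\qquad |\Theta-2Lp|\le\frac{\|V\|_1}p .
\end{equation*}
For $p=k/2$ this number is $N/2+O(1)<N$, so $\mu_m>k^2/4$ for $m>N$. For $p=p_m$ and
$u=\psi_m$ we have $\Theta\in\pi\Z$, and thus $\Theta=\pi m$. This gives
\eqref{location} and the sign of $\alpha_m\beta_m$.

(b) We drop the index $m$ and compute $\int|a|^2$ in two ways. The eigenvalue equation
gives $\int\psi'^2=p^2-\int V\psi^2$. On the other hand, we can integrate by parts
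using $|a(-L)|=|\alpha|$ and $|a(L)|=|\beta|$. Thus,
\begin{equation*}
  2-\frac1{p^2}\int_{-L}^LV\psi^2\,dx=\int_{-L}^L|a|^2\,dx
  =L(\alpha^2+\beta^2)-\int_{-L}^Lx\,(|a|^2)'\,dx .
\end{equation*}
By \eqref{ode} we have $|(|a|^2)'|\le2|V||a|^2/p$, and by \eqref{apriori} we have
$\psi^2\le|a|^2\le C(\alpha^2+\beta^2)$. In view of \eqref{assumption}, the first and
the last integral are $O(\alpha^2+\beta^2)$. Hence $(L+O(1))(\alpha^2+\beta^2)=2$,
which yields the remaining claims.
\end{proof}

\subsection{Perturbed eigenfunctions}

The right-hand side of \eqref{green} will be expressed through the change of the
amplitude across the interval. By \eqref{ode} and \eqref{normalization}, it satisfies
\begin{equation}\label{jump}
  \Delta_m:=a_m(L)-a_m(-L)=\frac1{p_m}\int_{-L}^LV\psi_m\,e^{-ip_mx}\,dx=O(L^{-1/2}).
\end{equation}
This is where the transmission coefficient enters.

\begin{proposition}\label{key}
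There is a constant $c\in\R$, depending only on $V$ and $\nu$, such that for all $m>N$
\begin{equation*}
  \frac L2|\Delta_m|^2=1-\re t(k)+(-1)^mc+O\Big(\frac{m-N}N\Big).
\end{equation*}
\end{proposition}
\begin{proof}
We drop the index $m$ and write $A=A_L(p)$, $B=B_L(p)$. The Dirichlet conditions say
that $a(-L)=\alpha e^{ipL}$ and $a(L)=\beta e^{-ipL}$. Hence
\begin{equation}\label{jump2}
  |\Delta|^2=(\alpha^2+\beta^2)\big(1-s\cos(2pL)\big),\qquad
  s:=\frac{2\alpha\beta}{\alpha^2+\beta^2},
\end{equation}
and \eqref{transfer} becomes
\begin{equation}\label{quantization}
  A\alpha e^{2ipL}=\beta-B\alpha .
\end{equation}
Taking moduli and using $|A|^2=1+|B|^2$, we find
$\beta^2-\alpha^2=2\alpha\beta\re B$. Equivalently,
$2\beta^2/(\alpha^2+\beta^2)=1+s\re B$. Multiplying \eqref{quantization} by
$2\beta/(\alpha^2+\beta^2)$ therefore gives
\begin{equation*}
  A\,s\,e^{2ipL}=1-is\im B .
\end{equation*}
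Taking moduli once more yields $s^2(1+(\re B)^2)=1$, and the sign of $s$ is $(-1)^m$ by
\eqref{normalization}. We divide by $A$ and take real parts to arrive at
\begin{equation}\label{exact}
  1-s\cos(2pL)=1-\re\frac1A-(-1)^m\frac{\im B}{\sqrt{1+(\re B)^2}}\,\im\frac1A .
\end{equation}

The right-hand side is a Lipschitz function of $(A,B)$ on bounded subsets of
$\{|A|\ge1\}$. By \eqref{limit} and \eqref{location}, $|p-k|+1/L=O((m-N)/N)$. Lemma
\ref{lipschitz} thus allows us to replace $A$ and $B$ by $A_\infty(k)$ and
$B_\infty(k)$ with an error of that order. By \eqref{transmission} the result has the
form $1-\re t(k)+(-1)^mc$. It remains to insert this into \eqref{jump2} and to use
$\frac L2(\alpha^2+\beta^2)=1+O(1/N)$.
\end{proof}

\section{Asymptotics}

\subsection{Matrix elements}

We put
\begin{equation}\label{gamma}
  \gamma(\nu):=\frac1{\pi^2}\big(1-\re t(\sqrt\nu)\big).
\end{equation}
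Since $|t|\le1$ by \eqref{transfer} and \eqref{transmission}, we have
$\gamma(\nu)\ge0$, with equality only if $t(\sqrt\nu)=1$.

\begin{proposition}\label{elements}
There are real numbers $b=O(1)$, independent of $j$ and $m$, and $b_m=O(1)$,
independent of $j$, such that for $1\le j\le N<m$ and $d:=m-j$
\begin{equation}\label{elements1}
  d^2\,|(\varphi_j,\psi_m)|^2=\gamma(\nu)+(-1)^mb+(-1)^jb_m
  +O\Big(\frac1d+\min\Big\{1,\frac dN\Big\}\Big).
\end{equation}
\end{proposition}
\begin{proof}
(a) By \eqref{location}, $\frac{2L}\pi(p_m-k_j)=d+O(1)$. Thus \eqref{green} reads
\begin{equation*}
  (d+O(1))\,(\varphi_j,\psi_m)=w_{jm},\qquad
  w_{jm}:=\frac{2L}\pi\,\frac{(\varphi_j,V\psi_m)}{p_m+k_j}.
\end{equation*}
Both eigenfunctions are $O(L^{-1/2})$ pointwise, so $w_{jm}=O(1)$. Since
$|(\varphi_j,\psi_m)|\le1$, we first obtain $(\varphi_j,\psi_m)=O(1/d)$, and then
\begin{equation*}
  d\,(\varphi_j,\psi_m)=w_{jm}+O(1/d).
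\end{equation*}

(b) We have $p_m-k_j=O(d/N)$ and $|e^{-ik_jx}-e^{-ip_mx}|\le|p_m-k_j||x|$. Hence
\eqref{jump} and \eqref{assumption} give
\begin{equation*}
  \frac1{p_m}\int_{-L}^LV\psi_m\,e^{-ik_jx}\,dx=\Delta_m+O\Big(\frac{d}{N\sqrt L}\Big),
  \qquad \frac{p_m}{p_m+k_j}=\frac12+O\Big(\frac dN\Big).
\end{equation*}
With \eqref{free} it follows that
\begin{equation*}
  w_{jm}=O\Big(\frac dN\Big)+\frac{\sqrt L}\pi
  \begin{cases}\re\Delta_m&\text{for $j$ odd},\\ -\im\Delta_m&\text{for $j$ even}.\end{cases}
\end{equation*}
The quantities $d(\varphi_j,\psi_m)$, $w_{jm}$, and $\sqrt L\Delta_m$ are bounded, so
squaring does not change the order of the errors. Therefore,
\begin{equation*}
  d^2\,|(\varphi_j,\psi_m)|^2
  =\frac L{2\pi^2}\Big(|\Delta_m|^2-(-1)^j\re(\Delta_m^2)\Big)
  +O\Big(\frac1d+\frac dN\Big).
\end{equation*}
We apply Proposition \ref{key}, noting $m-N\le d$, and put $b:=c/\pi^2$ and
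$b_m:=-L\re(\Delta_m^2)/(2\pi^2)$. This proves \eqref{elements1} for $d\le N$. For
$d>N$ it holds because all its terms are bounded.
\end{proof}

\subsection{Dominant term}

We can now carry out the summation.

\begin{theorem}\label{main}
Let $V$ be real-valued with $(1+|x|)V\in L^1(\R)$, and let $\nu>0$. Then, in the
thermodynamic limit \eqref{limit},
\begin{equation*}
  \mathcal I_{N,L}=\gamma(\nu)\ln N+O(1),\qquad N,L\to\infty,
\end{equation*}
with $\gamma(\nu)\ge0$ given by \eqref{gamma}.
\end{theorem}
\begin{proof}
We divide \eqref{elements1} by $d^2$ and sum over $1\le j\le N<m$. Each value $d\ge1$
is taken by exactly $\min\{d,N\}$ pairs $(j,m)$. The constant term thus contributes
\begin{equation*}
  \gamma(\nu)\Big(\sum_{d\le N}\frac1d+\sum_{d>N}\frac N{d^2}\Big)
  =\gamma(\nu)\ln N+O(1).
\end{equation*}
The error term contributes at most a constant times
\begin{equation*}
  \sum_{d\ge1}\frac1{d^2}+\sum_{d\le N}\frac1N+\sum_{d>N}\frac N{d^2}
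  \le\frac{\pi^2}6+2 .
\end{equation*}
In the two remaining terms we sum first over the index that carries the sign. By
Leibniz's estimate for alternating series,
\begin{equation*}
  \Big|\sum_{m>N}\frac{(-1)^m}{(m-j)^2}\Big|\le\frac1{(N+1-j)^2},\qquad
  \Big|\sum_{j=1}^N\frac{(-1)^j}{(m-j)^2}\Big|\le\frac1{(m-N)^2}.
\end{equation*}
Summed over the other index, each of these bounds gives at most $\pi^2/6$. Since $b$
and $b_m$ are bounded, the proof is complete.
\end{proof}

In \cite[Thm.~5.3]{KOS} the coefficient is expressed through the following objects.
Let $J$ be multiplication by a function with values $\pm1$ such that $V=J|V|$. On
$L^2(\R)$ we consider the self-adjoint integral operator $W$ with kernel
\begin{equation*}
  W(x,y):=\frac1{2k}\sqrt{|V(x)|}\,\sin(k|x-y|)\,\sqrt{|V(y)|},
\end{equation*}
and the vectors $\omega_s(x):=\sqrt{|V(x)|}\sin(kx)$ and
$\omega_c(x):=\sqrt{|V(x)|}\cos(kx)$. Whenever $\id-WJ$ is invertible, put
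\begin{equation*}
  \Phi:=(\id-WJ)^{-1},\qquad
  \hat\Phi(\nu):=\begin{pmatrix}
    (\omega_s,J\Phi\omega_s)&(\omega_s,J\Phi\omega_c)\\
    (\omega_c,J\Phi\omega_s)&(\omega_c,J\Phi\omega_c)\end{pmatrix}.
\end{equation*}
Since $\|W\|\le\|V\|_1/(2k)$, the inverse exists under the hypotheses of \cite{KOS}.
The matrix $\hat\Phi(\nu)$ is real and symmetric because $J\Phi=(J-W)^{-1}$. The next
proof is a version of the familiar fact that the S-matrix is a Cayley transform of
the reactance matrix.

\begin{corollary}\label{coefficient}
If $\id-WJ$ is invertible, in particular if $\|V\|_1<2\sqrt\nu$, then the coefficient
in Theorem \ref{main} equals
\begin{equation}\label{trace}
  \gamma(\nu)=\frac1{4\pi^2\nu}
  \tr\Big[\Big(\id+\frac1{4\nu}\hat\Phi(\nu)^2\Big)^{-1}\hat\Phi(\nu)^2\Big].
\end{equation}
\end{corollary}
\begin{proof}
Let $(\cos\eta,\sin\eta)$ be an eigenvector of $\hat\Phi(\nu)$ with eigenvalue
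$2k\kappa$. Put $\omega:=\cos\eta\,\omega_s+\sin\eta\,\omega_c$ and
$g:=\sqrt{|V|}J\Phi\omega\in L^1(\R)$, and define
\begin{equation*}
  u(x):=\sin(kx+\eta)+\frac1{2k}\int_\R\sin(k|x-y|)\,g(y)\,dy .
\end{equation*}
Then $\sqrt{|V|}u=\omega+WJ\Phi\omega=\Phi\omega$, and hence $u''+k^2u=g=Vu$. The
eigenvalue equation for $\hat\Phi(\nu)$ says that
$\int g(y)\sin(ky)\,dy=2k\kappa\cos\eta$ and
$\int g(y)\cos(ky)\,dy=2k\kappa\sin\eta$. Consequently,
\begin{equation*}
  u(x)=\sin(kx+\eta)\mp\kappa\cos(kx+\eta)+o(1),\qquad x\to\pm\infty,
\end{equation*}
that is, $a(\pm\infty)=e^{i\eta}(1\mp i\kappa)$. Inserting this into \eqref{transfer}
gives
\begin{equation*}
  1=A_\infty(k)\,\frac{1+i\kappa}{1-i\kappa}+B_\infty(k)\,e^{-2i\eta}.
\end{equation*}
We add this equation for two orthogonal eigenvectors, with angles $\eta$ and
$\eta+\pi/2$ and eigenvalues $2k\kappa_1$ and $2k\kappa_2$. The terms containing
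$B_\infty(k)$ cancel, and \eqref{transmission} yields
\begin{equation*}
  \overline{t(k)}=\frac12\sum_{l=1}^2\frac{1+i\kappa_l}{1-i\kappa_l},\qquad
  1-\re t(k)=\sum_{l=1}^2\frac{\kappa_l^2}{1+\kappa_l^2}.
\end{equation*}
This is \eqref{trace}.
\end{proof}

One may also form $\hat\Phi(\nu)$ in $L^2[-L,L]$ instead of $L^2(\R)$, which amounts to
cutting $V$ off at $\pm L$. The right-hand side of \eqref{trace} then equals
$\pi^{-2}(1-\re(1/A_L(k)))$. By Lemma \ref{lipschitz} this is $\gamma(\nu)+O(1/L)$, so
Theorem \ref{main} holds with either convention.

\subsection{Determinant}

To pass from $\mathcal I_{N,L}$ to a lower bound on $\mathcal D_{N,L}$ we use Hilbert's
inequality \cite[Thm.~323]{HLP}: the matrix $(1/(n+n'+1))_{n,n'\ge0}$ has norm at most
$\pi$ on $\ell^2$. An estimate of Hilbert type serves the same purpose in
\cite[Thm.~5.5]{KOS}.

\begin{corollary}\label{determinant}
Under the assumptions of Theorem \ref{main} we have
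$\mathcal D_{N,L}\le CN^{-\gamma(\nu)}$. If in addition
$\varepsilon:=\|V\|_1/\sqrt\nu\le\frac14$, then there is a constant $\tilde C>0$ such
that for large $N$
\begin{equation*}
  \mathcal D_{N,L}\ge\tilde CN^{-\tilde\gamma(\nu)},\qquad
  \tilde\gamma(\nu):=\frac{\gamma(\nu)}{1-9\varepsilon^2}.
\end{equation*}
\end{corollary}
\begin{proof}
Let $Y:=((\varphi_j,\psi_m))_{j\le N<m}$, and let $\sigma_1,\dots,\sigma_N\in[0,1]$ be
the eigenvalues of $YY^*$. Since the $\psi_m$ form an orthonormal basis,
\begin{equation*}
  \mathcal D_{N,L}=\det(\id-YY^*)=\prod_{l=1}^N(1-\sigma_l),\qquad
  \mathcal I_{N,L}=\sum_{l=1}^N\sigma_l .
\end{equation*}
We have $e^{-\sigma/(1-\sigma)}\le1-\sigma\le e^{-\sigma}$ for $0\le\sigma<1$, and the
second inequality also holds at $\sigma=1$. Theorem \ref{main} thus gives the upper
bound, and it gives the lower bound once we know that $\|Y\|\le3\varepsilon$.

Let $\varepsilon\le\frac14$ and $j\le N<m$. From \eqref{location} we get first $p_m>k$
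and then $p_m-k_j\ge(\pi-\varepsilon)(m-j)/(2L)$. By \eqref{apriori} and
\eqref{normalization},
\begin{equation*}
  \|\psi_m\|_\infty^2\le e^{2\varepsilon}\min\{\alpha_m^2,\beta_m^2\}
  \le\frac{e^{2\varepsilon}}L\big(1+O(1/L)\big).
\end{equation*}
Hence \eqref{green} implies, for large $N$,
\begin{equation*}
  |(\varphi_j,\psi_m)|
  \le\frac{2\varepsilon e^{\varepsilon}\big(1+O(1/L)\big)}{(\pi-\varepsilon)(m-j)}
  \le\frac{3\varepsilon}{\pi(m-j)},
\end{equation*}
because $2e^{1/4}/(\pi-\frac14)<0.9<3/\pi$. Hilbert's inequality with $n=N-j$ and
$n'=m-N-1$ now gives $\|Y\|\le3\varepsilon$.
\end{proof}

\end{document}
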